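\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact unitary designs from the zeroes of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Bannai, Nakata, Okuda and Zhao that strong unitary $t$-designs on $U(n)$ can be constructed explicitly from those on $U(m)$ and $U(n-m)$.

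Their construction calls for a zero of each of a family of zonal spherical functions in $m$ variables, indexed by partitions.
We show that $t$ rotations suffice for every $m$: the squared cosines of the angles of the $k$-th rotation are any $m$ distinct zeroes of one Jacobi polynomial of degree $m+k-1$.
The resulting designs have algebraic entries.

The design property is proved with minors and orthogonal polynomials in one variable, and without representation theory.
\end{abstract}

\section{Introduction}

A design is a finite collection of points of a space on which certain functions have the same average as on the whole space.
Spherical designs \cite{DGS} are the classical continuous example.
This paper concerns designs on the unitary group \cite{RS}, which stand in for Haar random unitaries in quantum information science, for instance in the benchmarking of quantum devices \cite{DCEL,N+}.

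Exact unitary designs exist for every strength and dimension by the theorem of Seymour--Zaslavsky \cite{SZ}.
Misawa--Sawa--\v{S}piranec \cite{MSS} recently proved that they exist even with entries in $\mathbb{Q}(i)$.
Writing them down is another matter.
Finite subgroups give only small strengths \cite{BNRT}, and products of finite subgroups give some further cases \cite{KKSZ}.
For spheres, explicit designs of every strength are due to Xiang \cite{Xiang}.

An explicit construction for all strengths and dimensions was found by Bannai--Nakata--Okuda--Zhao \cite{BNOZ}; see also the direct proof in \cite{N+}.
They build a design on $U(n)$ from designs on $U(m)$ and $U(n-m)$ and zeroes of zonal spherical functions of the complex Grassmannian $\mathcal{G}_{m,n}$.
Their argument uses highest weights, the Gelfand property of $(U(n),U(m)\times U(n-m))$ and the classification of its spherical representations.
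The zonal spherical functions are computed from a recursion of James--Constantine \cite{JC}, and their zeroes are supplied by the intermediate value theorem.
The purpose of this paper is to prove their theorem without any of these ingredients, and to name the zeroes.

We now fix the terminology.
Multi-sets are always finite and non-empty, and $X\cdot X'$ denotes the multi-set of all $|X||X'|$ products $xx'$.
Let $\mathcal{P}_t(n)$ be the space of functions on $U(n)$ given by polynomials of degree at most $t$ in the matrix entries and of degree at most $t$ in their complex conjugates.

\begin{definition}[\cite{BNOZ}]
A multi-set $X$ on $U(n)$ is a strong unitary $t$-design if
\[
\frac{1}{|X|}\sum_{U\in X} f(U)=\int_{U(n)} f(U)\dd U \qquad\text{for every } f\in\mathcal{P}_t(n).
\]
\end{definition}

A unitary $t$-design has to satisfy this only for $f$ homogeneous of bidegree $(t,t)$, so every strong unitary $t$-design is one.

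Since the two blocks may be exchanged, we assume $1\le m\le n/2$.
For $\theta\in\RR^m$ we put $c_i=\cos\theta_i$, $s_i=\sin\theta_i$ and
\[
R(\theta)=\begin{bmatrix} C&-S&0\\ S&C&0\\ 0&0&I_{n-2m}\end{bmatrix},
\qquad C=\diag(c_1,\dots,c_m),\quad S=\diag(s_1,\dots,s_m).
\]
The shifted Jacobi polynomials
\[
p_N(y)=P_N^{(n-2m,0)}(2y-1)=\sum_{j=0}^N\binom{N+n-2m}{N-j}\binom{N}{j}(y-1)^j y^{N-j}
\]
are orthogonal on $[0,1]$ for the weight $(1-y)^{n-2m}$.
The polynomial $p_N$ has degree $N$ and has $N$ distinct zeroes in $(0,1)$ \cite[Sections 3.3 and 4.3]{Szego}.

We prove the main theorem of \cite{BNOZ} in the following sharper form.

\begin{theorem*}
Let $t\ge1$, let $Y'$ and $Y''$ be strong unitary $t$-designs on $U(m)$ and $U(n-m)$, and let $Y$ be the multi-set of all $\diag(u',u'')$ with $u'\in Y'$ and $u''\in Y''$.
For $k=1,\dots,t$ let $R_k=R(\theta)$, where $\cos^2\theta_1,\dots,\cos^2\theta_m$ are any $m$ distinct zeroes of $p_{m+k-1}$.
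Then
\[
X=Y\cdot R_1\cdot Y\cdot R_2\cdots Y\cdot R_t\cdot Y
\]
is a strong unitary $t$-design on $U(n)$.
Each $R_k$ is a zero of a zonal spherical function of $\mathcal{G}_{m,n}$.
\end{theorem*}

The alternating product and the averaging argument behind it are due to \cite{BNOZ}.
Our change is to filter the functions on $U(n)$ by their degree in the \emph{minors} of a matrix, instead of splitting them into irreducible pieces.
A single rotation then disposes of a whole step of the filtration.
The reason is a property of symmetric orthogonal polynomials known from the Gaussian cubature of Berens--Schmid--Xu \cite{BSX}; see also \cite{vDE}.
It is also visible in the determinant formula of Berezin--Karpelevi\v{c} \cite{BK,Hoog}.
We prove what we need of it directly.

Section~\ref{sec:compact} contains the averaging argument, and Section~\ref{sec:biinv} the two lemmas on the unitary group.
The theorem is deduced in Section~\ref{sec:unitary}, where we also compare sizes.
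Section~\ref{sec:orth} treats orthogonal groups and spheres, and Section~\ref{sec:disc} has some closing comments.
The Appendix proves the classical facts on principal angles that we use.

\section{Designs on compact groups}\label{sec:compact}

Let $G$ be a compact Hausdorff group and $K$ a closed subgroup, each with its probability Haar measure.
A finite-dimensional space $F$ of continuous functions on $G$ is called \emph{stable} if, for all $f\in F$ and $x,z\in G$, it contains the translate $g\mapsto f(xgz)$.
Such a space also contains all averages of these translates.
A multi-set on $G$ is an \emph{$F$-design} if the average of every $f\in F$ over it equals $\int_G f$.
A function $f$ is \emph{bi-$K$-invariant} if $f(ugv)=f(g)$ for all $u,v\in K$ and $g\in G$.

The following is the averaging argument of \cite[Section 7]{BNOZ}, carried out for spaces of functions.

\begin{theorem}\label{thm:product}
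Let $H_1,\dots,H_l$ be stable spaces of functions with integral zero.
For each $i$ let $\Omega_i$ be a multi-set on $G$ over which every bi-$K$-invariant function in $H_i$ sums to zero.
Let $F$ be a stable subspace of $\CC+H_1+\dots+H_l$, and let $Y$ be an $F|_K$-design on $K$.
Then $X=Y\cdot\Omega_1\cdot Y\cdots\Omega_l\cdot Y$ is an $F$-design on $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For a continuous function $f$ put
\[
M(f)=\frac{1}{|\Omega_1|\cdots|\Omega_l|}\sum_{\omega_1\in\Omega_1,\dots,\omega_l\in\Omega_l}\int_{K^{l+1}} f(u_0\omega_1u_1\cdots\omega_lu_l)\dd u_0\cdots\mathrm{d}u_l .
\]
If $f\in F$, the integrand lies in $F|_K$ as a function of each $u_i$, so $M(f)$ is the average of $f$ over $X$.
Since $M(1)=1$, it remains to show that $M(f)=0$ for $f\in H_i$.
For fixed $x,z\in G$ the function
\[
g\mapsto\int_K\int_K f(xugvz)\dd u\dd v
\]
lies in $H_i$ and is bi-$K$-invariant, so it sums to zero over $\Omega_i$.
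Thus integrating over $u_{i-1},u_i$ and summing over $\omega_i$ already gives zero.
\end{proof}

\begin{remark}
Let $(G,K)$ be a Gelfand pair and $F$ the space of matrix coefficients of a non-trivial irreducible representation.
Its bi-$K$-invariant elements are the multiples of the zonal spherical function, or only $0$ if the representation is not spherical.
Taking one $H_i$ equal to $F$ and the others zero, we recover the general product construction of \cite[Theorem 7.1, Corollary 7.1]{BNOZ}, with an arbitrary choice of zeroes.
\end{remark}

\section{Bi-invariant functions and Jacobi polynomials}\label{sec:biinv}

In this section and the next, $G=U(n)$ and $K=U(m)\times U(n-m)$.
For $U\in G$ let $B$ be its upper left $m\times m$ block, and let $y(U)=(y_1,\dots,y_m)$ be the eigenvalues of $B^\dagger B$, in any order.
Symmetric functions of $y(U)$ are bi-$K$-invariant.
We write
\[
\Delta(y)=\prod_{i<j}(y_i-y_j),\qquad w(y)=\prod_{i=1}^m(1-y_i)^{n-2m}.
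\]
We use the cosine--sine decomposition and the law of its angles.
Both are classical (see e.g.\ \cite{ES}), and both are proved in the Appendix.

\begin{fact}\label{fact:angles}
\begin{enumerate}
\item Every $U\in G$ lies in $K\,R(\theta)\,K$ for some $\theta\in[0,\pi/2]^m$, and then $y(U)=(c_1^2,\dots,c_m^2)$.
\item For Haar random $U$, the unordered tuple $y(U)$ has density proportional to $\Delta(y)^2w(y)$ on $[0,1]^m$.
\end{enumerate}
\end{fact}

\begin{definition}
For $k\ge0$, let $F_k$ be the span of the products of $k$ minors of $U$ and $k$ complex conjugates of minors of $U$.
Minors of all orders are allowed, including the empty minor $1$.
For $k\ge1$, let $H_k$ be the orthogonal complement of $F_{k-1}$ in $F_k$, taken in $L^2(G)$.
\end{definition}

We have $\CC=F_0\subset F_1\subset\cdots$ and $\mathcal{P}_k(n)\subset F_k$.
Each $F_k$ is stable by the Cauchy--Binet formula.
Translations preserve the inner product, so each $H_k$ is stable too.

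\begin{lemma}\label{lem:sym}
The bi-$K$-invariant functions in $F_k$ are exactly the functions $\varphi(y(U))$, where $\varphi$ is a symmetric polynomial of degree at most $k$ in each variable.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
By Cauchy--Binet, the $j$-th elementary symmetric polynomial $\sigma_j(y(U))$ is the sum of the squared absolute values of the $j\times j$ minors of $B$.
So it lies in $F_1$.
The usual algorithm for writing $\varphi$ in terms of the $\sigma_j$ cancels a leading monomial $y_1^{\kappa_1}\cdots y_m^{\kappa_m}$ by $\sigma_1^{\kappa_1-\kappa_2}\sigma_2^{\kappa_2-\kappa_3}\cdots\sigma_m^{\kappa_m}$, which has $\kappa_1\le k$ factors.
Hence $\varphi(y(U))\in F_k$.

Conversely, let $f\in F_k$ be bi-$K$-invariant.
The matrix $R(\theta)$ is a direct sum of $m$ plane rotations and an identity matrix, and the minors of the $i$-th rotation are $1$, $c_i$ and $\pm s_i$.
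So $f(R(\theta))$ is a polynomial of degree at most $2k$ in each pair $(c_i,s_i)$.
Multiplying $R(\theta)$ on both sides by elements of $K$, we can change the sign of any $c_i$ or $s_i$, and we can permute the pairs.
Averaging over the signs removes all odd powers, and we substitute $s_i^2=1-c_i^2$.
This gives $f(R(\theta))=\varphi(c_1^2,\dots,c_m^2)$ with $\varphi$ symmetric and of degree at most $k$ in each variable.
By Fact~\ref{fact:angles}(1), $f(U)=\varphi(y(U))$ for all $U$.
\end{proof}

\begin{lemma}\label{lem:zero}
Every bi-$K$-invariant function in $H_k$ vanishes at $R_k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Write the function as $\varphi(y(U))$ by Lemma~\ref{lem:sym}, and put $N=m+k-1$.
The polynomial $\Delta\varphi$ is alternating and has degree at most $N$ in each variable, so
\begin{equation}\label{eq:expand}
\Delta(y)\varphi(y)=\sum_{a\in\{0,\dots,N\}^m} d_a\,p_{a_1}(y_1)\cdots p_{a_m}(y_m)
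\end{equation}
for some $d_a\in\CC$.
Suppose that all $a_i<N$.
Then $\psi=\det(p_{a_i}(y_j))/\Delta(y)$ is a real symmetric polynomial of degree at most $k-1$ in each variable, so $\psi(y(U))\in F_{k-1}$ by Lemma~\ref{lem:sym}.
It is therefore orthogonal to our function.
By Fact~\ref{fact:angles}(2) and because $\Delta\varphi$ is alternating,
\[
0=\int_{[0,1]^m}\varphi\,\psi\,\Delta^2\,w\dd y
 =m!\int_{[0,1]^m}\Delta\varphi\;p_{a_1}(y_1)\cdots p_{a_m}(y_m)\,w\dd y .
\]
By the orthogonality of the Jacobi polynomials, this says that $d_a=0$.

Hence every non-zero term of \eqref{eq:expand} has a factor $p_N(y_i)$.
At $y=y(R_k)$ all such factors vanish, while $\Delta(y)\ne0$.
So $\varphi(y(R_k))=0$.
\end{proof}

\section{Inductive construction of unitary designs}\label{sec:unitary}

\subsection{The construction}

\begin{proof}[Proof of the design property in the main theorem]
The space $F=\mathcal{P}_t(n)$ is stable and lies in $F_t=\CC\oplus H_1\oplus\dots\oplus H_t$.
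The functions in $H_k$ are orthogonal to $1$, so they have integral zero.
The restriction of $f\in F$ to $K$ is a sum of products $f'(u')f''(u'')$ with $f'\in\mathcal{P}_t(m)$ and $f''\in\mathcal{P}_t(n-m)$, so $Y$ is an $F|_K$-design.
By Lemma~\ref{lem:zero}, Theorem~\ref{thm:product} applies with $\Omega_k=\{R_k\}$.
\end{proof}

\begin{corollary}\label{cor:explicit}
For all $t$ and $n$ there is an explicit strong unitary $t$-design on $U(n)$.
Its entries are polynomials with integer coefficients in $e^{2\pi i/(t+1)}$ and in numbers $\sqrt{y}$, $\sqrt{1-y}$, where $y$ runs over zeroes of shifted Jacobi polynomials with integer coefficients.
In particular they are algebraic.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The $(t+1)$-th roots of unity form a strong unitary $t$-design on $U(1)$, since $z^j$ sums to zero over them for $0<|j|\le t$.
Now use induction on $n$, with any choice of $m$ at each step and with all angles in $(0,\pi/2)$.
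\end{proof}

\subsection{Zonal spherical functions}

A zonal spherical function of $\mathcal{G}_{m,n}=G/K$ is a function $U\mapsto\langle\rho(U)v,v\rangle$, where $\rho$ is an irreducible unitary representation of $G$ and $v$ is a $K$-fixed unit vector.
The construction did not need this notion.
The following proposition identifies our rotations as zeroes of such functions, which is the last sentence of the main theorem.

\begin{proposition}\label{prop:zonal}
The space $H_k$ contains a zonal spherical function, and $R_k$ is a common zero of all those it contains.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:zonal}]
By Lemma~\ref{lem:sym}, the function $(y_1\cdots y_m)^k$ lies in $F_k$ but not in $F_{k-1}$.
Its projection to $H_k$ is non-zero and bi-$K$-invariant.
Split $H_k$ into subspaces irreducible under right translation, and scale a non-zero component of this projection to a unit vector $v$.
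Then $v$ is $K$-fixed, so $U\mapsto\int_G v(xU)\overline{v(x)}\dd x$ is a zonal spherical function.
It lies in $H_k$ because $H_k$ is stable.
The second claim is a case of Lemma~\ref{lem:zero}.
\end{proof}

\begin{remark}
In the usual labelling by partitions, the zonal spherical function $Z_\kappa$ is proportional to $\det(p_{\kappa_i+m-i}(y_j))/\Delta(y)$.
This is the compact form of the Berezin--Karpelevi\v{c} formula, which we have not used.
In these terms $R_k$ is a common zero of all $Z_\kappa$ with largest part $\kappa_1=k$, since it annihilates the first row of the determinant.
\end{remark}

\subsection{Comparison of sizes}

Let $L(n,t)$ be the least size of a strong unitary $t$-design on $U(n)$.
Counting the factors in the main theorem gives the first bound below.
The second follows from it by induction, with $m=\lfloor n/2\rfloor$ and $L(1,t)\le t+1$.

\begin{corollary}
For $1\le m\le n/2$ we have
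\[
L(n,t)\le\bigl(L(m,t)\,L(n-m,t)\bigr)^{t+1},
\qquad
L(n,t)\le(t+1)^{(2t+2)^{\lceil\log_2 n\rceil}}.
\]
\end{corollary}

In the corresponding bound of \cite[Section 9.4]{BNOZ}, the exponent is the number of partitions of size at most $t$ with at most $m$ parts, the empty one included.
This number is $t+1$ for $m=1$, and it grows like $e^{c\sqrt t}$ for $m\ge t$.

\begin{example}
Let $n=t=4$ and $m=2$.
The rotations $R_1,\dots,R_4$ are obtained from two zeroes each of the shifted Legendre polynomials
\begin{align*}
p_2&=6y^2-6y+1, & p_4&=70y^4-140y^3+90y^2-20y+1,\\
p_3&=(2y-1)(10y^2-10y+1), & p_5&=(2y-1)(126y^4-252y^3+154y^2-28y+1).
\end{align*}
We get $L(4,4)\le5^{100}$, where the general bound of \cite{BNOZ} gives $5^{180}$.
The special constructions given there for $U(4)$ are still much smaller.
One of the common zeroes found for them \cite[Example B.3]{BNOZ} is a pair of zeroes of $p_4$, so it is an instance of Lemma~\ref{lem:zero}.
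\end{example}

\section{Designs on orthogonal groups and spheres}\label{sec:orth}

As in \cite{BNOZ}, the method also gives orthogonal and spherical designs.
Let $G=O(n)$ with $n\ge2$, and let $K=O(n-1)$ be the stabilizer of $e_1$.
Let $F_k$ now be the polynomials of degree at most $k$ in the entries, and define $H_k$ as before.

Every double coset of $K$ contains a rotation of the plane spanned by $e_1,e_2$, and the sign of its sine can be changed within the double coset.
So the bi-$K$-invariant functions in $F_k$ are the polynomials of degree at most $k$ in the upper left entry $x$.
This entry has density proportional to $(1-x^2)^{(n-3)/2}$ on $[-1,1]$.
Hence the bi-$K$-invariant functions in $H_k$ are the multiples of the $k$-th orthogonal polynomial for this weight.

Let $R_k$ be a rotation of that plane whose cosine is a zero of this polynomial.
By Theorem~\ref{thm:product}, $Y\cdot R_1\cdot Y\cdots R_t\cdot Y$ is an $F_t$-design on $O(n)$ whenever $Y$ is one on $O(n-1)$.
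The induction starts from $O(1)=\{\pm1\}$.
Applying the resulting matrices to a unit vector gives a spherical $t$-design on $S^{n-1}$, as a multi-set.

\section{Discussion}\label{sec:disc}

The discussion in \cite{BNOZ} describes a trade-off: $m=1$ gives algebraic entries, while $m\approx n/2$ may give smaller designs whose entries might have to be approximated by bisection.
For the quantum circuits of \cite{N+}, where $n=2m$, finding the zeroes is described as computationally intractable.
Our theorem removes the trade-off.
When $n=2m$, all the angles come from the Legendre polynomials of degrees $m,\dots,m+t-1$.
The designs nevertheless remain far too large for most practical purposes.

Lemma~\ref{lem:zero} depends on the exponent $2$ of $\Delta$ in Fact~\ref{fact:angles}, which is special to the complex case.
We do not know whether $t$ rotations also suffice for the real Grassmannians of higher rank.

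\appendix

\section{Principal angles on the complex Grassmannian}

\begin{proof}[Proof of Fact~\ref{fact:angles}]
(1) By the singular value decomposition, multiplying $U$ on both sides by elements of $K$ makes $B=\diag(c_1,\dots,c_m)$.
The columns of the block below $B$ are then orthogonal, of lengths $s_1,\dots,s_m$.
Since $n-m\ge m$, an element of $U(n-m)$ takes them to $s_1e_1,\dots,s_me_m$.
Now $U$ and $R(\theta)$ have the same first $m$ columns, so $R(\theta)^{-1}U\in K$.

(2) Let $E$ be the span of $e_1,\dots,e_m$.
The tuple $y(U)$ depends only on $UE$, which is distributed according to the invariant Riemannian volume of $\mathcal{G}_{m,n}$.
For $0<\theta_1<\dots<\theta_m<\pi/2$, an element of $K$ fixes $R(\theta)E$ exactly when it commutes with the projection onto it.
This means that it lies in
\[
K_0=\{\diag(d,d,h): d\in U(m)\text{ diagonal},\ h\in U(n-2m)\}.
\]
By (1), the map $(uK_0,\theta)\mapsto uR(\theta)E$ therefore parametrizes $\mathcal{G}_{m,n}$ bijectively, outside the null set where $\Delta(y)^2\prod_i y_i(1-y_i)=0$.
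By invariance its Jacobian does not depend on $u$, so we compute it at $u=1$.

Move $u$ in the skew-Hermitian direction $\diag(A,D)$, and $\theta$ in the direction $\dot\theta$.
In the orthonormal frame given by the columns of $R(\theta)$, the velocity of the subspace is the $(n-m)\times m$ matrix $T$ with entries
\[
T_{ij}=-s_ic_jA_{ij}+c_is_jD_{ij}+\delta_{ij}\dot\theta_j\quad(i\le m),
\qquad
T_{ij}=s_jD_{ij}\quad(i>m).
\]
This linear map splits into blocks of three kinds.
\begin{itemize}
\item For $i<j\le m$ we have $\overline{T_{ji}}=s_jc_iA_{ij}-c_js_iD_{ij}$.
So $(A_{ij},D_{ij})\mapsto(T_{ij},\overline{T_{ji}})$ has complex determinant $s_i^2c_j^2-c_i^2s_j^2=y_j-y_i$, and contributes $(y_i-y_j)^2$.
\item The entry $T_{jj}$ has real part $\dot\theta_j$ and purely imaginary remainder $s_jc_j(D_{jj}-A_{jj})$. It contributes $s_jc_j$.
\item For each $j$, the $n-2m$ entries $T_{ij}$ with $i>m$ contribute $s_j^2=1-y_j$ each.
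\end{itemize}
The parameters not listed are tangent to $K_0$.
So the Jacobian is proportional to $\Delta(y)^2w(y)\prod_j s_jc_j$, and the claim follows from $\mathrm{d}y_j=-2s_jc_j\dd\theta_j$.
\end{proof}

\end{document}
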